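# A short proof of Adams's real analytic counterexample to the freeness conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adams constructed a complete real analytic flow on a 3-manifold with a dense sequence of points, the $k$-th of which is periodic to order $k$. We give a short, self-contained proof. Our manifold is a single quotient of $\mathbb R^3$: the suspension of a partially defined map of the plane under a proper roof function. The map and the roof are defined on one disc at a time, by two explicit formulas.

## 1. Statement and background

Manifolds are Hausdorff and second countable, and *analytic* means real analytic. Let $V$ be a complete vector field with flow $\Phi$. Following Adams, we say that $(V,\sigma)$ is **periodic to order $k$** if, for some integer $T\neq0$, the map $\Phi_T$ has the same $k$-jet at $\sigma$ as the identity.

**Theorem.** *There are a connected analytic 3-manifold $M$, a complete analytic vector field $V$ on $M$, and a dense sequence $\sigma_1,\sigma_2,\dots$ in $M$ such that:*

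- *(a) $(V,\sigma_k)$ is periodic to order $k$ for every $k\ge1$;*
- *(b) $\Phi_s\ne\mathrm{id}$ for every real $s\neq0$;*
- *(c) $V$ has no zeros, preserves an analytic volume form, and has an analytic first integral without critical points.*

The statement with (a) alone is Adams's main theorem [1, Theorem 6.1]. We state connectedness and (b) explicitly because they are what make it a counterexample: (a) alone also holds for $V=0$.

Olver's freeness conjecture, as quoted in [1], says that an effective Lie group action becomes free on a nonempty open subset of some jet bundle. By (b), $\Phi_1$ generates an effective action of $\mathbb Z$. Every nonempty open subset of $M$ contains some $\sigma_k$ with $k\ge n$. By (a), every $n$-jet based at that point has a nontrivial stabilizer. So the conjecture fails at every order $n$.

### Previous work

Adams gave a $C^\infty$ counterexample on $\mathbb R^4$ in [2] and the analytic counterexample in [1]. Freeness does hold generically, by Adams and Olver [4] and Adams [3]. To my knowledge, [1] contains the only previous proof in the analytic case.

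That proof performs infinitely many surgeries on a three-dimensional flow. Each surgery uses a jet interpolation lemma, eight gluing charts and three functions that slow the flow. It is verified in fifteen claims [1, Lemma 5.1]. Most of these show that a generic orbit still crosses the modified region and leaves it with the transverse coordinates it had on entry.

### What is new

We keep Adams's general plan: close up one escaping orbit at a time, with a return map highly tangent to the identity, while generic orbits continue to escape. Three changes remove the technical work.

1. **There is no surgery.** The induction concerns only a return map and a return time on an open subset of the plane. The return time tends to infinity at the boundary of that set. Different components therefore need no matching conditions, even in the analytic category. The manifold is formed once, at the end, and its flow is complete by construction.
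2. **There is no jet interpolation.** The time spent along the old orbit is subtracted exactly.
3. **Entry and exit points need not correspond.** We only need generic orbits to end. With a polynomial shear as the new return map, this holds because a nonconstant arithmetic progression leaves every bounded set.

Sections 2–4 contain the whole proof. Beyond basic facts about manifolds and quotient spaces, they use only Baire's theorem. Part (c) is a by-product; Adams's vector field has zeros. Section 5, which is not needed for the theorem, shows that dimension three is the least possible. We do not address the question in [1] of whether $M$ can be a Euclidean space.

Suspension under a roof function is classical. Adams [3, §8] credits Pohjanpelto with suspending the identity map to obtain points fixed to high order, and reports that attempts to modify this into a counterexample to generic freeness failed. Quotients similar to ours, in general not Hausdorff, appear in the work of Abadie [5] and of Kamber and Michor [6]. No result of these papers is used below.

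## 2. Suspending a partial map

A **system** $(P,r)$ consists of

- an analytic diffeomorphism $P:U\to P(U)$ between open, possibly empty, subsets of $\mathbb R^2$, and
- an analytic function $r:U\to[1,\infty)$ that is *proper*: every set $\{x\in U: r(x)\le C\}$ is compact.

One should think of $\mathbb R^2$ as a cross-section, with return map $P$ and return time $r$. Points outside $U$ never return.

The iterates $P^n$, $n\in\mathbb Z$, are taken on their natural open domains, with $P^0=\mathrm{id}_{\mathbb R^2}$. For $n\ge0$, put $r_n=\sum_{i=0}^{n-1}r\circ P^i$ on the domain of $P^n$. In particular $r_0=0$. Define $G:U\times\mathbb R\to\mathbb R^3$ by $G(x,t)=(Px,\,t-r(x))$, so that
$$
G^n(x,t)=(P^nx,\ t-r_n(x))\qquad(n\ge0). \tag{1}
$$
The map $G$ is an analytic diffeomorphism between open subsets of $\mathbb R^3$. Write $p\sim p'$ if $p'=G^np$ for some $n\in\mathbb Z$. This is an equivalence relation. Let $q:\mathbb R^3\to M=\mathbb R^3/{\sim}$ be the quotient map.

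**Lemma 1.** *The space $M$ is a connected analytic 3-manifold for which $q$ is a local analytic diffeomorphism. The field $\partial/\partial t$ descends to a complete analytic vector field $V$ on $M$, with flow*
$$
\Phi_s(q(x,t))=q(x,t+s).
$$

*Proof.* The map $q$ is open, because each $G^n$ is a homeomorphism between open sets. Hence $M$ is second countable. It is connected because $\mathbb R^3$ is.

Since $r\ge1$, formula (1) shows that $q$ is injective on each slab $\mathbb R^2\times(c,c+1)$. These slabs give charts. The transition maps are locally iterates of $G$, and so are analytic.

Since $q$ is open, $M$ is Hausdorff provided that $\sim$ is closed in $\mathbb R^3\times\mathbb R^3$. Suppose $p_j\to p$, $p_j'\to p'$ and $p_j\sim p_j'$. Write $p_j=(x_j,t_j)$ and $p=(x,t)$. After passing to a subsequence and possibly exchanging the two sequences, we have $p_j'=G^{n_j}p_j$ with $n_j\ge0$. The last coordinates are bounded, so (1) gives a constant $C$ with
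$$
n_j\le r_{n_j}(x_j)\le C .
$$
We may therefore assume that $n_j=n$ is constant. For $0\le i<n$, the points $P^ix_j$ lie in the compact subset $\{r\le C\}$ of $U$. By induction on $i$, they converge to $P^ix$, which also lies in that subset. So $G^n$ is defined at $p$, and $p'=G^np$ by continuity.

Finally, translations in $t$ commute with $G$. They therefore descend to an analytic flow on $M$, defined for all time. ∎

## 3. Closing one orbit

An orbit of $P$ **terminates** if it has the form $a,Pa,\dots,P^na$, with $n\ge0$, $a\notin P(U)$ and $P^na\notin U$. A system is **tame** if the points whose orbits do not terminate form a meagre subset of $\mathbb R^2$. The empty system, with $U=\varnothing$, is tame.

A point $a$ is **$k$-flat** if there are integers $m,T\ge1$ such that $P^m$ is defined near $a$ and, as $v\to a$,
$$
P^mv=v+O(|v-a|^{k+1}),\qquad r_m(v)=T+O(|v-a|^{k+1}). \tag{2}
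$$
A $k$-flat point remains $k$-flat when $P$ and $r$ are extended to a larger domain.

**Lemma 2.** *Let $(P,r)$ be a tame system with domain $U$. Let $\Omega\subset\mathbb R^2$ be nonempty and open, and let $k\ge1$. Then $(P,r)$ extends to a tame system $(P',r')$ that has a $k$-flat point whose orbit meets $\Omega$. The new domain is a disjoint union $U\sqcup W$, where $W$ is nonempty and open and $r'\ge k$ on $W$.*

*Proof.* **Choosing an orbit.** The boundaries of the open sets $U$ and $P(U)$ are nowhere dense. So the union of their images under all the $P^j$, $j\in\mathbb Z$, is meagre. By tameness and Baire's theorem, some point of $\Omega$ lies on a terminating orbit $a,Pa,\dots,P^na$ that avoids both boundaries.

Thus $a\notin\overline{P(U)}$ and $P^na\notin\overline U$. Choose an open neighbourhood $A$ of $a$, inside the domain of $P^n$, such that
$$
A\cap P(U)=\varnothing,\qquad P^n(A)\cap U=\varnothing. \tag{3}
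$$
For every $v\in A$, the sequence $\gamma(v)=(v,Pv,\dots,P^nv)$ is then an entire $P$-orbit.

**Closing it.** Write $a=(y_0,z_0)$ and consider the shear
$$
\psi(y,z)=\bigl(y+(z-z_0)^{2k},\ z\bigr),
$$
which fixes $a$. Choose a disc $B=\{|v-a|<\varepsilon\}$ with $\overline B\cup\psi(B)\subset A$. Choose an integer $T\ge k+\max_{\overline B}r_n$. The function
$$
\rho(v)=\frac{|v-a|^{2k}}{\varepsilon^2-|v-a|^2}
$$
is analytic, nonnegative and proper on $B$. Put $W=P^n(B)$, and extend $P$ and $r$ to $W$ by
$$
\boxed{\;P'(P^nv)=\psi(v),\qquad r'(P^nv)=T-r_n(v)+\rho(v)\qquad(v\in B).\;}
$$

By (3), $W$ is disjoint from $U$, and $P'(W)=\psi(B)$ is disjoint from $P(U)$. Hence $P'$ is an analytic diffeomorphism between open sets, and $r'$ is analytic. Since $r'(P^nv)\ge k+\rho(v)$, the restriction $r'|_W$ is proper and at least $k$. So $(P',r')$ is a system. On $B$ we have
$$
(P')^{n+1}=\psi,\qquad r'_{n+1}=T+\rho .
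$$
As $2k\ge k+1$, the point $a$ is $k$-flat. Its orbit still meets $\Omega$.

**Tameness.** The extension only joins the last point of $\gamma(v)$ to the first point of $\gamma(\psi v)$, for each $v\in B$. So orbits other than the $\gamma(v)$, $v\in A$, are unchanged.

For $v=(y,z)\in A$, the new orbit of $v$ is a concatenation of the orbits $\gamma(\psi^jv)$ for consecutive integers $j$. A join from index $j$ to index $j+1$ requires that
$$
\psi^jv=\bigl(y+j(z-z_0)^{2k},\ z\bigr)\in B .
$$
If $z\neq z_0$, this holds for only finitely many $j\in\mathbb Z$, so the new orbit terminates. Hence every point whose orbit has ceased to terminate lies in the nowhere dense set $\bigcup_{i=0}^nP^i\bigl(A\cap\{z=z_0\}\bigr)$. Thus $(P',r')$ is tame. ∎

## 4. Proof of the theorem

Let $\Omega_k\times I_k$, $k\ge1$, be nonempty open boxes forming a base for the topology of $\mathbb R^2\times\mathbb R$. Start with the empty system, and at stage $k=1,2,\dots$ apply Lemma 2 with $\Omega_k$ and $k$. Stage $k$ adds an open set $W_k$ to the domain. It also produces a $k$-flat point $a_k$ whose orbit contains a point $x_k\in\Omega_k$.

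Let $(P,r)$ be the union of these systems, with domain $U=\bigsqcup_kW_k$. The map $P$ is injective and a local analytic diffeomorphism, and $r\ge1$ is analytic. Since $r\ge k$ on $W_k$, each set $\{r\le C\}$ equals the corresponding set at a finite stage, and so is compact. Thus $(P,r)$ is a system. Let $M$, $q$ and $V$ be given by Lemma 1.

Choose $t_k\in I_k$ and put $\sigma_k=q(x_k,t_k)$. The points $(x_k,t_k)$ are dense in $\mathbb R^3$, so the $\sigma_k$ are dense in $M$.

**(a)** Let $m$ and $T$ be as in (2) for the point $a_k$. For $v$ near $a_k$ and all $t$, formula (1) gives
$$
\Phi_T(q(v,t))=q(v,t+T)=q\bigl(P^mv,\ t+T-r_m(v)\bigr).
$$
By (2), the map $(v,t)\mapsto(P^mv,\ t+T-r_m(v))$ has the $k$-jet of the identity at every point $(a_k,t)$. Since $q$ is a local diffeomorphism, $\Phi_T$ has the $k$-jet of the identity at every point of $q(\{a_k\}\times\mathbb R)$. This set contains $\sigma_k$, because $x_k$ is on the orbit of $a_k$.

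**(b)** The set $U=\bigsqcup_k W_k$ is disconnected, so there is a point $x\in\mathbb R^2\setminus U$. No point of $\{x\}\times\mathbb R$ is in the domain of $G$, so no two distinct points of this line are equivalent. Hence $\Phi_s(q(x,0))\ne q(x,0)$ for all $s\ne0$.

**(c)** In our charts $V=\partial/\partial t$, so $V$ has no zeros. The maps $(y,z)\mapsto(y+f(z),z)$, with $f$ a polynomial, form a group. In Lemma 2 we have $P'=\psi\circ P^{-n}$ on $W$. By induction, $P$ therefore agrees locally with elements of this group. So $G$ preserves the form $dy\wedge dz\wedge dt$ and the function $z$. Both descend to $M$, and both are invariant under the flow. ∎

## 5. Dimension three is optimal

Taking a product with the trivial flow on $\mathbb R^{d-3}$ gives examples in every dimension $d\ge3$. There are none in lower dimensions.

**Proposition.** *Let $V$ be a complete analytic vector field on a connected analytic manifold of dimension at most two. Suppose that the set $D$ of points periodic to order $1$ is dense. Then $\Phi_T=\mathrm{id}$ for some integer $T\ge1$.*

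*Proof.* Taking a product with a trivial flow, we may assume that the dimension is two. We may also assume $V\not\equiv0$. Choose $\sigma\in D$ with $V(\sigma)\neq0$, and an integer $T\ge1$ such that $\Phi_T$ has the 1-jet of the identity at $\sigma$.

Let $c$ be a short analytic arc transverse to $V$, with $c(0)=\sigma$. Since $D$ is dense and flow-invariant, $c(s)\in D$ for a dense set of parameters $s$. The implicit function theorem gives analytic functions $\tau$ and $h$ near $0$ with
$$
\Phi_{\tau(s)}(c(s))=c(h(s)),\qquad \tau(0)=T,\quad h(0)=0,\quad h'(0)=1 .
$$

Suppose $h\ne\mathrm{id}$. Then $0$ is an isolated fixed point of $h$, so every small $s>0$ decreases strictly to $0$ under iteration of $h$ or of $h^{-1}$. A closed orbit meets a compact transversal in only finitely many points. So none of these points $c(s)$ is periodic, which contradicts density. Hence $h=\mathrm{id}$.

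Now let $c(s)\in D$. The periods of $c(s)$ form a cyclic group. So for some integer $m\ge1$, the map $\Phi_{m\tau(s)}$ has the 1-jet of the identity at $c(s)$. Differentiating $\Phi_{m\tau(u)}(c(u))=c(u)$ at $u=s$ gives $m\tau'(s)V(c(s))=0$.

Thus $\tau'$ vanishes on a dense set, and $\tau\equiv T$. (This is the obstruction for roof functions noted in [3, §8].) So $\Phi_T$ fixes every point of the open set swept out by the arc. By analyticity and connectedness, $\Phi_T=\mathrm{id}$. ∎
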